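\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\tilde}{\widetilde}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\skel}{Skel}
\DeclareMathOperator{\lk}{link}
\DeclareMathOperator{\st}{star}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of the long exact sequence for co-skeletons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rowlands constructed a long exact sequence connecting the complements of two consecutive skeletons of a polytopal complex with the links of its faces. We obtain this sequence from a single short exact sequence of singular chain complexes, without subdividing the polytopal complex and without distinguishing cases. We then recover his characterisations of Cohen--Macaulay complexes, Leray complexes and stacked balls from one induction.
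\end{abstract}

\section{Introduction} \label{sec:introduction}

Many properties of a polytopal complex are defined one face at a time, by asking that the link of each face have no homology in certain degrees. The Cohen--Macaulay property is the best-known example. It is useful to be able to test all faces of a given dimension at once, on a single space.

Rowlands \cite{Rowlands} showed that this can be done with the \emph{$k$th co-skeleton}, which is what remains of the complex after its $k$-skeleton is removed. His main theorem \cite[Theorem~4.1]{Rowlands} is a long exact sequence involving the $k$th co-skeleton, the $(k-1)$th co-skeleton and the links of the $k$-dimensional faces. His proof first passes to the barycentric subdivision, to surround these faces with disjoint neighbourhoods, and applies the Mayer--Vietoris theorem. It then converts to reduced homology by cancelling and inserting summands, treating facets and non-facets separately. A second Mayer--Vietoris argument compares the resulting local terms with the links, and the top value of $k$ is handled on its own.

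Related arguments have a longer history. Local homology enters Zeeman's spectral sequence in a similar way \cite{Zeeman,McCrory}. For posets, Bj\"orner and Walker \cite{BW} observed that collapsing the complement of an antichain in an order complex leaves a wedge of suspensions; see \cite[Appendix~B]{SW} for the resulting filtration by rank. Dao, Doolittle, Duna, Goeckner, Holmes and Lyle \cite[Sections~4 and~5]{DDDGHL} compared links with truncated face posets of simplicial complexes, by deleting one element at a time. The poset arguments offer another route to Rowlands's theorem, but one must first show that co-skeletons and links are homotopy equivalent to order complexes, which again involves the barycentric subdivision.

In this paper, we work directly with the spaces in the statement. The point is that there is no need for disjoint neighbourhoods. The open stars of the $k$-dimensional faces do overlap, but only inside the $k$th co-skeleton, and so the textbook proof of the Mayer--Vietoris theorem \cite[pp.~149--150]{Hatcher} can be run with all of these stars at once. With augmented chains, its output is exactly the sequence we want. The theorem is Rowlands's and the chain-level technique is classical; our contribution is this choice of cover and the short proof that results.

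Section~\ref{sec:preliminaries} fixes notation and states the theorem we quote, the small simplices theorem, on which the Mayer--Vietoris theorem itself rests. Section~\ref{sec:LES} proves the long exact sequence (Theorem~\ref{thm:LES}). In Section~\ref{sec:families}, we deduce the characterisations of Cohen--Macaulay complexes, Leray complexes and stacked balls (Corollaries~\ref{thm:CM}, \ref{thm:Leray} and~\ref{thm:stacked}). All references to the numbering and proofs of \cite{Rowlands} are to the arXiv version.

\section{Preliminaries} \label{sec:preliminaries}

Our conventions are those of \cite{Rowlands}. In particular, realisations are unions of \emph{open} faces, and a link is a punctured open star.

\subsection{Polytopal complexes}

Throughout, $X$ is a \emph{polytopal complex} of dimension $d$: a finite set of polytopes in $\mathbb R^N$, closed under taking faces, any two of which meet in a common face. The empty face is included, with dimension $-1$. We write $X_k$ for the set of faces of dimension $k$.

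The relative interior of a face $\sigma$ is denoted $\abs{\sigma}$. For any set $S$ of faces, its \emph{realisation} is $\abs{S} \coloneqq \bigcup_{\sigma \in S} \abs{\sigma}$. The relative interiors of distinct faces are disjoint, and each polytope is the union of the relative interiors of its faces. The \emph{$k$th co-skeleton} of $X$, and the \emph{star} and \emph{link} of a face $\sigma$, are
\begin{align*}
\skel^c_k X & \coloneqq \{\tau \in X : \dim \tau > k\}, \\
\st \sigma & \coloneqq \{\tau \in X : \tau \supseteq \sigma\}, \\
\lk \sigma & \coloneqq \st \sigma \setminus \{\sigma\}.
\end{align*}
Thus $\abs{\lk \emptyset} = \abs{X} = \abs{\skel^c_{-1} X}$. The following facts are standard, but we include their proof.

\begin{lma} \label{thm:stars}
The sets $\abs{\skel^c_k X}$ and $\abs{\st \sigma}$ are open in $\abs{X}$. If $\sigma \neq \emptyset$, then $\abs{\st \sigma}$ is contractible.
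\end{lma}

\begin{proof}
The faces outside a co-skeleton or a star form a subcomplex, whose realisation is a finite union of polytopes and is therefore closed. Now fix $p \in \abs{\sigma}$. If $x \in \abs{\tau}$ with $\tau \supseteq \sigma$, then $p \in \tau$, so the half-open segment $[x,p)$ lies in $\abs{\tau}$. Hence $\abs{\st \sigma}$ is star-shaped about $p$.
\end{proof}

\subsection{Topology}

Coefficients are in a ring $R$, which is $\mathbb Z$ or a field. We write $\tilde C(A)$ for the augmented singular chain complex of a space $A$. It is free on the singular simplices of $A$, among which we count one empty simplex of dimension $-1$. Its homology is $\tilde H_*(A)$, for every $A$; in particular, $\tilde H_{-1}(\emptyset) = R$. If $A$ and $B$ are subspaces of one space, then comparing bases gives
\begin{equation} \label{eq:intersection}
\tilde C(A) \cap \tilde C(B) = \tilde C(A \cap B).
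\end{equation}

Apart from the homology sequence of a short exact sequence of chain complexes, and the fact that contractible spaces are acyclic, we need only the following result.

\begin{thm}[Small simplices, {\cite[Proposition~2.21]{Hatcher}}] \label{thm:small}
If $U_0, \dotsc, U_m$ form an open cover of a space $U$, then the inclusion $\tilde C(U_0) + \dotsb + \tilde C(U_m) \hookrightarrow \tilde C(U)$ induces an isomorphism in homology.
\end{thm}

(The cited statement gives a chain homotopy equivalence of unaugmented integral chain complexes. This survives tensoring with $R$, and augmenting both complexes does not change their acyclic quotient.)

\section{The long exact sequence} \label{sec:LES}

We can now prove the main theorem.

\begin{thm}[Rowlands] \label{thm:LES}
For every $d$-dimensional polytopal complex $X$ and every $k$ with $0 \leq k \leq d$, there is a long exact sequence
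\begin{equation*}
\dotsb \to \bigoplus_{\sigma \in X_k} \tilde H_i(\abs{\lk \sigma}) \to \tilde H_i(\abs{\skel^c_k X}) \to \tilde H_i(\abs{\skel^c_{k-1} X}) \to \bigoplus_{\sigma \in X_k} \tilde H_{i-1}(\abs{\lk \sigma}) \to \dotsb.
\end{equation*}
\end{thm}

\begin{proof}
Let $U \coloneqq \abs{\skel^c_{k-1} X}$ and $V \coloneqq \abs{\skel^c_k X}$. For $\sigma \in X_k$, let $S_\sigma \coloneqq \abs{\st \sigma}$ and $L_\sigma \coloneqq \abs{\lk \sigma} = S_\sigma \setminus \abs{\sigma}$. A face properly containing $\sigma$ has dimension greater than $k$, so $L_\sigma \subseteq V$. Hence $V$ and the sets $S_\sigma$ form an open cover of $U$, and \emph{the only member of this cover that meets $\abs{\sigma}$ is $S_\sigma$}.

Put $C \coloneqq \tilde C(V) + \sum_\sigma \tilde C(S_\sigma) \subseteq \tilde C(U)$, and consider the chain maps
\begin{equation} \label{eq:SES}
0 \longrightarrow \bigoplus_{\sigma \in X_k} \tilde C(L_\sigma) \xrightarrow{\ \alpha\ } \tilde C(V) \oplus \bigoplus_{\sigma \in X_k} \tilde C(S_\sigma) \xrightarrow{\ \beta\ } C \longrightarrow 0
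\end{equation}
given by $\alpha\big((c_\sigma)\big) = \big(\sum_\sigma c_\sigma, (-c_\sigma)\big)$ and $\beta\big(b, (a_\sigma)\big) = b + \sum_\sigma a_\sigma$. By construction, $\alpha$ is injective, $\beta$ is surjective and $\beta\alpha = 0$. If $\beta\big(b, (a_\sigma)\big) = 0$, then for each $\sigma$,
\begin{equation*}
a_\sigma = -b - \sum_{\tau \neq \sigma} a_\tau.
\end{equation*}
The left side is a chain in $S_\sigma$, and the right side is a chain in $U \setminus \abs{\sigma}$. By \eqref{eq:intersection}, $a_\sigma$ is a chain in $L_\sigma$, and so $\big(b, (a_\sigma)\big) = \alpha\big((-a_\sigma)\big)$. Thus \eqref{eq:SES} is exact.

Take the long exact homology sequence of \eqref{eq:SES}. The summands $\tilde H_i(S_\sigma)$ vanish by Lemma~\ref{thm:stars}, and $H_i(C) \cong \tilde H_i(U)$ by Theorem~\ref{thm:small}. What remains is the sequence in the statement.
\end{proof}

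\begin{rmk}
Nothing in the proof requires $L_\sigma$ or $V$ to be non-empty, so it covers facets, non-pure complexes and the case $k = d$. It also identifies the maps in every case. The first two are induced by the inclusions $L_\sigma \subseteq V \subseteq U$, and the third sends the class of a cycle $b + \sum_\sigma a_\sigma$ to $\big([-\partial a_\sigma]\big)_\sigma$.
\end{rmk}

\begin{rmk}
Dimension plays almost no role. Let $P$ be any set of non-empty faces that is closed upwards under inclusion, and let $M$ be any set of minimal elements of $P$. The same proof applies with $U = \abs{P}$, $V = \abs{P \setminus M}$ and $M$ in place of $X_k$.
\end{rmk}

\section{Complexes defined by link conditions} \label{sec:families}

To close, we show that the three characterisations in \cite[Section~5]{Rowlands} are instances of one lemma. The induction that proves it is the one used for the depth of a simplicial complex in \cite[Theorem~5.1]{DDDGHL}.

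\begin{lma} \label{thm:transfer}
Let $I_{-1}, \dotsc, I_d$ be sets of integers such that, for $k \geq 0$, every $i \in I_k$ satisfies $i, i+1 \in I_{k-1}$. Consider the statements
\begin{itemize}
\item[$(A_k)$] $\tilde H_i(\abs{\lk \sigma}) = 0$ for all $\sigma \in X_k$ and all $i \in I_k$;
\item[$(B_k)$] $\tilde H_i(\abs{\skel^c_k X}) = 0$ for all $i \in I_k$.
\end{itemize}
Then $(A_k)$ holds for all $k = -1, \dotsc, d$ if and only if $(B_k)$ does.
\end{lma}

\begin{proof}
The statements $(A_{-1})$ and $(B_{-1})$ coincide. Suppose that $k \geq 0$ and $(B_{k-1})$ holds. For $i \in I_k$, the space $\abs{\skel^c_{k-1} X}$ has no reduced homology in degrees $i$ and $i+1$, so Theorem~\ref{thm:LES} gives
\begin{equation*}
\bigoplus_{\sigma \in X_k} \tilde H_i(\abs{\lk \sigma}) \cong \tilde H_i(\abs{\skel^c_k X}).
\end{equation*}
Thus $(A_k)$ and $(B_k)$ are equivalent once $(B_{k-1})$ is known, and the lemma follows by induction on $k$.
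\end{proof}

\subsection{Cohen--Macaulay complexes}

We call $X$ \emph{Cohen--Macaulay} if it is pure (all maximal faces have dimension $d$) and $\tilde H_i(\abs{\lk \sigma}) = 0$ whenever $\sigma \in X$ and $i < d - \dim \sigma - 1$.

\begin{crl}[{\cite[Theorem~5.3]{Rowlands}}] \label{thm:CM}
A pure complex $X$ is Cohen--Macaulay exactly when $\tilde H_i(\abs{\skel^c_k X}) = 0$ for $-1 \leq k \leq d$ and $i < d-k-1$.
\end{crl}

\begin{proof}
Apply Lemma~\ref{thm:transfer} with $I_k = \{i : i < d-k-1\}$.
\end{proof}

\subsection{Leray complexes}

We call $X$ \emph{$r$-Leray} if $\tilde H_i(\abs{\lk \sigma}) = 0$ whenever $\sigma \in X$ and $i \geq r$.

\begin{crl}[{\cite[Theorem~5.10]{Rowlands}}] \label{thm:Leray}
The complex $X$ is $r$-Leray exactly when $\tilde H_i(\abs{\skel^c_k X}) = 0$ for $-1 \leq k \leq d$ and $i \geq r$.
\end{crl}

\begin{proof}
Apply Lemma~\ref{thm:transfer} with $I_k = \{i : i \geq r\}$.
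\end{proof}

\subsection{Stacked balls}

The only property of homology balls that we need is that they are Cohen--Macaulay, which is immediate from their definition \cite[Section~5.3]{Rowlands}. A face $\sigma$ of a homology ball is a \emph{boundary face} if $\tilde H_{d - \dim \sigma - 1}(\abs{\lk \sigma}) = 0$. The ball is \emph{$s$-stacked} if all of its faces of dimension at most $d-s-1$ are boundary faces.

\begin{crl}[{\cite[Theorem~5.11]{Rowlands}}] \label{thm:stacked}
A homology ball $X$ is $s$-stacked exactly when $\tilde H_{d-k-1}(\abs{\skel^c_k X}) = 0$ for $-1 \leq k \leq d-s-1$.
\end{crl}

\begin{proof}
Apply Lemma~\ref{thm:transfer} with $I_k = \{i : i \leq d-k-1\}$ for $k \leq d-s-1$, and $I_k = \emptyset$ otherwise. In degrees $i < d-k-1$, the groups in $(A_k)$ vanish because $X$ is Cohen--Macaulay, and those in $(B_k)$ vanish by Corollary~\ref{thm:CM}. Only the degree $i = d-k-1$ is left, and there the two sets of conditions are the ones being compared.
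\end{proof}

\end{document}
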